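\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\op}{\operatorname}

\begin{document}

\title{Fields of definition in arithmetic Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an enumerative problem with rationally connected parameter space of dimension $D$ and alternating or symmetric monodromy. We prove that the varieties parametrizing decompositions of its solution set into $6D+4$ parts dominate varieties of general type. The Bombieri--Lang conjecture then implies that, over a number field, the solution scheme has at most $6D+3$ closed points outside a proper closed set of instances. This bound is optimal up to a constant factor. It applies to Schubert's problem on every Grassmannian, to all Schubert problems of lines, to the $3264$ conics and to the $2875$ lines on a quintic threefold.
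\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A transverse instance of a Schubert problem of degree $d$ over a field $F$ has $d$ solutions over $\overline F$. These are grouped into closed points, and one would like to know which groupings occur. The oriented Schubert calculus of Wendt \cite{wendt} approaches this question through identities
\begin{equation}\label{eq:count}
\sum_W \op{tr}_{F(W)/F}\langle\det\xi_W\rangle=a\langle 1\rangle+b\langle -1\rangle
\end{equation}
in $\op{GW}(F)$. Here $W$ runs through the closed points of the solution scheme, and $\det\xi_W$ compares two orientations at $W$. Over $\mathbb R$ this bounds the number of real solutions from below. Over a number field, as remarked in \cite{wendt}, complicated residue fields can be compensated by complicated determinants.

There are also no local upper bounds on the number of rational solutions. By Vakil's theorem \cite{vakil}, every Schubert problem on a Grassmannian has transverse instances with $d$ rational solutions over $\mathbb R$ and over each $\mathbb Q_p$. Hilbert's irreducibility theorem confines the reducible instances over a number field to a thin set, but a thin set may be Zariski dense.

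In this paper we exhibit a global obstruction. It forces the left-hand side of \eqref{eq:count} to be very short, and it applies to non-orientable problems as well. Its source is the following unconditional statement.

\begin{theorem}\label{thm:main1}
Work over an algebraically closed field of characteristic $0$. Let $X\to B$ be a generically finite cover of degree $d$ of a rationally connected variety of dimension $D$. Let $Y$ be its Galois closure, and assume that the monodromy group $\Gamma\subseteq S_d$ contains $A_d$. If a subgroup $H\subseteq\Gamma$ has at least $6D+4$ orbits on $\{1,\dots,d\}$, then $Y/H$ admits a dominant rational map to a positive-dimensional variety of general type.
\end{theorem}

In fact $D$ can be taken to be the essential dimension of the cover, cf.\ Theorem~\ref{thm:geometric}. For the arithmetic consequences we use the Bombieri--Lang conjecture in its weak form:
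\begin{quote}
(BL) The rational points of a positive-dimensional variety of general type over a number field are not Zariski dense.
\end{quote}
A proof of (BL) was announced by Alp\"oge in December 2026, as reported in \cite{announcement}. We do not rely on the announcement, and keep (BL) as an explicit hypothesis.

\begin{theorem}\label{thm:main2}
Assume \emph{(BL)}. Let $X\to B$ be a cover over a number field $F$ which geometrically satisfies the hypotheses of Theorem~\ref{thm:main1}. There is a dense open subset $B'\subseteq B$ such that, for every $b\in B'(F)$, the fiber $X_b$ has at most $6D+3$ closed points.
\end{theorem}

So at most $6D+3$ solutions are rational, and some solution has degree at least $d/(6D+3)$. The linear growth in $D$ is what makes the result usable in Schubert calculus, where $D$ and $d$ grow together. For Schubert's problem of the $p$-dimensional subspaces of $F^n$ meeting $N=p(n-p)$ given subspaces of codimension $p$, we have $D=N^2$ and $d\leq N!$. A bound of size $2^D$ would therefore say nothing.

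\begin{corollary}\label{cor:main3}
Assume \emph{(BL)} and let $F$ be a number field. For each problem below, the solution scheme of every $F$-rational instance outside a proper closed subset has at most the stated number of closed points.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
problem & solutions & closed points\\\hline\hline
Schubert's problem on $\op{Gr}(p,n)$ & $\deg\op{Gr}(p,n)$ & $6p^2(n-p)^2+3$\\
\quad on $\op{Gr}(4,8)$ & $24024$ & $1539$\\
\quad on $\op{Gr}(5,10)$ & $701149020$ & $3753$\\\hline
any Schubert problem on $\op{Gr}(2,n)$ & & $6n(n-1)(n-2)+3$\\\hline
conics tangent to five conics & $3264$ & $105$\\\hline
lines on a quintic threefold & $2875$ & $609$\\\hline
\end{tabular}
\end{center}
\end{corollary}

The closed subset cannot be omitted, and a bound of at least linear size is necessary, cf.\ Examples~\ref{ex:linear} and~\ref{ex:exceptional}. We do not determine the exceptional subset or the optimal constant.

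Theorem~\ref{thm:main1} is an analogue for finite covers of the fibered power theorems of Caporaso--Harris--Mazur \cite{chm} and Abramovich \cite{abramovich}, and the passage to arithmetic follows their pattern. For $D=1$, more precise results come from the Riemann--Hurwitz formula and the theory of primitive groups, cf.\ \cite{gs,mueller,nz}. In higher dimension, the closest work we know concerns finite groups acting on rationally connected varieties \cite{haution,xu,ejm,kz}. In particular, Koll\'ar and Zhuang \cite{kz} bound the rank of abelian $p$-groups linearly in the dimension. This shows that $Y$ is not rationally connected for large $d$, but it does not provide the quotient of general type needed for (BL).

We start from their divisibility statement for $\chi(\mathscr O)$ and apply it to the whole tower of varieties with $j$ marked solutions. If only small representations of $S_d$ contributed regular differential forms, then $\chi(\mathscr O)$ would be a polynomial of small degree in $j$, and this contradicts the divisibility. Hence there are so many forms that they satisfy linear relations with non-invariant coefficients. By merging blocks of a set partition we show that these coefficients generate a field of full transcendence degree. A theorem of Campana and P\u aun \cite{cp} then gives general type.

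\emph{Structure of the paper:} Section~\ref{sec:recall} collects background on forms, representations and Euler characteristics. Section~\ref{sec:relations} introduces the field of relations between forms, and Section~\ref{sec:forms} produces the forms. The main theorems are proved in Section~\ref{sec:main}, and the enumerative problems are treated in Section~\ref{sec:applications}.

\section{Recollection on covers, forms and representations}\label{sec:recall}

Throughout, $k$ is an algebraically closed field of characteristic $0$. Subfields of function fields over $k$ are understood to contain $k$. Birational properties of a variety refer to a smooth projective model.

\subsection{Covers}

A \emph{cover} is a dominant generically finite morphism $X\to B$ of irreducible varieties. Its monodromy group $\Gamma\subseteq S_d$ is the Galois group of the Galois closure $k(Y)/k(B)$. Its \emph{essential dimension} is the least transcendence degree of a $\Gamma$-stable subfield of $k(Y)$ on which $\Gamma$ acts faithfully. This is at most $\dim B$.

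\subsection{Regular forms}

For a function field $L/k$, write $\Omega^q(L)\subseteq\Omega^q_{L/k}$ for the finite-dimensional $k$-space of regular $q$-forms on a smooth projective model. We use the following standard facts.
\begin{itemize}
\item If $L'\subseteq L$, then $\Omega^q(L')\subseteq\Omega^q(L)$.
\item If a finite group $H$ acts on $L$, then $\Omega^q(L^H)=\Omega^q(L)^H$.
\item If $L$ is the function field of a rationally connected variety, then $\Omega^q(L)=0$ for $q>0$.
\item By Hodge symmetry, $\chi(L):=\sum_q(-1)^q\dim\Omega^q(L)$ is the Euler characteristic of the structure sheaf of a smooth projective model.
\end{itemize}
Our criterion for general type is the following, cf.\ \cite[Theorem 7.11]{cp}.

\begin{theorem}[Campana--P\u aun]\label{thm:cp}
Let $Z$ be a smooth projective variety over $k$. If $(\Omega^1_Z)^{\otimes m}$ contains a big line bundle as a subsheaf for some $m\geq 1$, then $Z$ is of general type.
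\end{theorem}

The next lemma is a special case of a result of Koll\'ar and Zhuang \cite{kz}. We include the argument, which uses Chern numbers as in \cite{haution,xu}.

\begin{lemma}\label{lem:even}
Let $L/k$ be a function field of transcendence degree $e\geq1$. If $E=(\mathbb Z/2)^{2e+1}$ acts faithfully on $L$, then $\chi(L)$ is even.
\end{lemma}

\begin{proof}
Choose a smooth projective model $Z$ with a regular $E$-action. The stabilizer of a point acts faithfully on the tangent space, so it has order at most $2^e$. Hence all orbits have size divisible by $2^{e+1}$. The same then holds on the full flag bundle of the tangent bundle of $Z$.

Let $\mathscr L$ be an $E$-linearized line bundle on this flag bundle. Its intersection with an invariant cycle is represented by an invariant cycle. Indeed, on a subvariety with stabilizer $E'$ we can choose a nonzero rational section of $\mathscr L$ which is an eigenvector for the abelian group $E'$, and then translate its divisor by coset representatives.

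By the splitting principle, every Chern number of $Z$ is thus the degree of an invariant zero-cycle on the flag bundle, and is divisible by $2^{e+1}$. The $e$-th Todd polynomial has denominator $\prod_\ell \ell^{\lfloor e/(\ell-1)\rfloor}$, with $\ell$ running over the primes \cite[Lemma 1.7.3]{hirzebruch}. The $2$-part of this number is $2^e$, so the claim follows from the Riemann--Roch theorem.
\end{proof}

\subsection{Representations of symmetric groups}

We write $S^\lambda$ for the irreducible representation of $S_d$ attached to a partition $\lambda$, and $f^{\lambda/\nu}$ for the number of standard tableaux of shape $\lambda/\nu$. This number is $0$ unless $\nu\subseteq\lambda$. For a set partition $P$ of $\{1,\dots,d\}$ with block sizes $\mu$, let $S_P$ be the Young subgroup preserving each block. Young's rule gives
\[
\dim (S^\lambda)^{S_P}=K_{\lambda\mu},\qquad K_{\lambda,(d-j,1^j)}=f^{\lambda/(d-j)}.
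\]
The Kostka numbers satisfy $K_{\lambda\mu}\geq K_{\lambda\nu}$ whenever $\nu$ dominates $\mu$, cf.\ \cite{lv}.

Let $A_d\subseteq\Gamma\subseteq S_d$ and put $\Gamma_P=\Gamma\cap S_P$. Suppose $P$ has a block with at least two elements. Then $S_P\Gamma=S_d$, so Mackey's formula gives
\begin{equation}\label{eq:mackey}
\dim W^{\Gamma_P}=\dim\bigl(\op{Ind}_\Gamma^{S_d}W\bigr)^{S_P}
\end{equation}
for every finite-dimensional representation $W$ of $\Gamma$.

\section{Linear relations between regular forms}\label{sec:relations}

Let $L/k$ be a function field of transcendence degree $e\geq1$, with a faithful action of a finite group $\Gamma$. We now record the linear relations between forms in a subfield of $L$. Geometrically, this is the function field of the image of a Gauss map.

\begin{definition}
Let $U\subseteq\Omega^q_{L/k}$ be a finite-dimensional $k$-subspace. Choose $\omega_1,\dots,\omega_r\in U$ forming an $L$-basis of the $L$-span $LU$. We denote by $\mathcal R(U)\subseteq L$ the field generated over $k$ by the coordinates of the elements of $U$ in this basis.
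\end{definition}

By Cramer's rule, $\mathcal R(U)$ is generated by the ratios of nonzero $r$-fold exterior products of elements of $U$, taken in the line $\bigwedge^r_L(LU)$. So it does not depend on the basis. The following properties are immediate.
\begin{itemize}
\item[(R1)] If $U\subseteq U'$, then $\mathcal R(U)\subseteq\mathcal R(U')$.
\item[(R2)] Elements of $U$ which are linearly dependent over $L$ are linearly dependent over $\mathcal R(U)$.
\item[(R3)] If $H\subseteq\Gamma$ fixes $U$ pointwise, then $\mathcal R(U)\subseteq L^H$.
\end{itemize}

\begin{definition}
For a subgroup $H\subseteq\Gamma$, let $T(H)$ be the algebraic closure in $L$ of the compositum of the fields $\mathcal R(\Omega^q(L)^H)$, $0\leq q\leq e$. Put $t(H)=\op{trdeg}_kT(H)$.
\end{definition}

If $H\subseteq H'$, then $T(H')\subseteq T(H)$ by (R1), with equality exactly when $t(H')=t(H)$. By (R3), the field $T(H)$ is stable under $H$.

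\begin{proposition}\label{prop:generaltype}
If $t(H)=e$, then $L^H$ is the function field of a variety of general type.
\end{proposition}

\begin{proof}
Let $Z$ be a smooth projective model of $L^H$. For $q\geq 1$, let $\mathscr F_q\subseteq\Omega^q_Z$ be the subsheaf generated by the global sections $\Omega^q(L)^H$, and let $r_q$ be its rank. The line bundle $\mathscr M_q=(\bigwedge^{r_q}\mathscr F_q)^{\vee\vee}$ injects into
\[
\textstyle\bigwedge^{r_q}\Omega^q_Z\subseteq(\Omega^1_Z)^{\otimes qr_q}.
\]
Exterior products of global sections give sections of $\mathscr M_q$ whose ratios generate $\mathcal R(\Omega^q(L)^H)$. Hence the ratios of sections of $\mathscr M=\bigotimes_q\mathscr M_q$ generate a field of transcendence degree $e$. So $\mathscr M$ is big, and in particular some $r_q$ is positive. Theorem~\ref{thm:cp} now applies.
\end{proof}

In the opposite situation, where the relations are invariant, there can be only few forms in each irreducible representation.

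\begin{proposition}\label{prop:small}
Let $A_d\subseteq\Gamma\subseteq S_d$, and suppose that $A_d$ fixes $T(H)$ pointwise. Then every irreducible $\Gamma$-submodule $W\subseteq\Omega^q(L)$ satisfies
\[
\dim W^H\leq 2\binom eq.
\]
\end{proposition}

\begin{proof}
By Clifford theory, $W=W_1\oplus W_2$ as an $A_d$-module, where $W_1$ is irreducible and $W_2$ is either zero or an irreducible module not isomorphic to $W_1$. Considering the kernel of $W^H\to W_1$ and a complement of it, we find a subspace $U\subseteq W^H$ of dimension at least $\frac12\dim W^H$ which projects injectively to one summand. After renumbering, this summand is $W_1$.

Let $\omega_1,\dots,\omega_u$ be a $k$-basis of $U$, with projections $\bar\omega_i\in W_1$. We claim that the $\omega_i$ are linearly independent over $L$. By (R2), it suffices to consider a relation $\sum_ig_i\omega_i=0$ with $g_i\in T(H)$. The $g_i$ are $A_d$-invariant, so
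\[
\sum_ig_i\,(a\omega_i)=0\qquad\text{for all }a\in k[A_d].
\]
For each $l$, Wedderburn's theorem provides an element $a$ which kills $W_2$ and satisfies $a\bar\omega_i=\delta_{il}\bar\omega_l$. This gives $g_l=0$ and proves the claim. Consequently $u\leq\dim_L\Omega^q_{L/k}=\binom eq$.
\end{proof}

\section{Existence of forms via Young diagrams}\label{sec:forms}

In this section, $L/k$ is a function field of transcendence degree $e\geq 1$ with a faithful action of $\Gamma$, where $A_d\subseteq\Gamma\subseteq S_d$. We assume
\begin{equation}\label{eq:standing}
d\geq 6e+4\qquad\text{and}\qquad\Omega^q(L)^\Gamma=0\ \text{ for all }q>0.
\end{equation}
Put $s=\lfloor e/2\rfloor$ and $J=4e+2+s$. We say that a partition $\lambda$ of $d$ \emph{occurs} if $S^\lambda$ is a constituent of $\op{Ind}_\Gamma^{S_d}\Omega^q(L)$ for some $q$.

\begin{proposition}\label{prop:occurs}
Some partition $\lambda$ with $s<d-\lambda_1\leq J$ occurs.
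\end{proposition}

\begin{proof}
For $0\leq j\leq J$, let $\Gamma_j\subseteq\Gamma$ be the pointwise stabilizer of $\{1,\dots,j\}$, and put $\chi_j=\chi(L^{\Gamma_j})$. Note that $d-J\geq\max(s,2)$. Let $c_\lambda$ be the alternating sum over $q$ of the multiplicities of $S^\lambda$ in $\op{Ind}_\Gamma^{S_d}\Omega^q(L)$. By \eqref{eq:mackey} and \eqref{eq:standing},
\[
\chi_j=\sum_\lambda c_\lambda f^{\lambda/(d-j)},\qquad c_{(d)}=1.
\]
Partitions with $d-\lambda_1>J$ contribute nothing to these sums.

Suppose the proposition fails. Then only partitions $\lambda=(d-i,\nu)$ with $|\nu|=i\leq s$ contribute. For these we have
\[
f^{\lambda/(d-j)}=\binom ji f^\nu.
\]
Indeed, both sides vanish if $j<i$. If $j\geq i$, the skew diagram consists of a row of length $j-i$ and a copy of $\nu$, and these share no column because $\nu_1\leq s\leq d-j$. Thus $\chi_j=p(j)$ for $0\leq j\leq J$, where $p$ is an integer-valued polynomial of degree at most $s$ with $p(0)=1$.

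On the other hand, the even permutations $(2i-1\ \ 2i)(d-1\ \ d)$, $1\leq i\leq 2e+1$, generate a subgroup $E\cong(\mathbb Z/2)^{2e+1}$ of $\Gamma$. For $4e+2\leq j\leq J$, it normalizes $\Gamma_j$ and meets it trivially, so it acts faithfully on $L^{\Gamma_j}$. By Lemma~\ref{lem:even}, $p(j)$ is even for these $s+1$ consecutive values of $j$. The $(s+1)$-st finite difference of $p$ vanishes, so descending induction shows that $p(0)$ is even. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:kostka}
Let $\lambda,\mu$ be partitions of $d$ such that $s<d-\lambda_1\leq J$ and $\mu$ has at least $5e+4$ parts. Then
\[
K_{\lambda\mu}\geq\binom{e+2}{s+1}>2\binom es.
\]
\end{lemma}

\begin{proof}
Put $a=d-(5e+3)$, so that $a\geq e+1\geq s+1$. The hook $(a,1^{5e+3})$ dominates $\mu$, hence $K_{\lambda\mu}\geq f^{\lambda/(a)}$.

We have $\lambda_1\geq d-J=a+e+1-s$. Choose a partition $\nu$ of $s+1$ contained in $(\lambda_2,\lambda_3,\dots)$. Then $\kappa=(a+e+1-s,\nu)$ is a partition contained in $\lambda$. The diagram $\kappa/(a)$ consists of a row of length $e+1-s$ and a copy of $\nu$, with no common column. It therefore has at least $\binom{e+2}{s+1}$ standard tableaux, and each extends to a standard tableau of shape $\lambda/(a)$. Finally,
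\[
\binom{e+2}{s+1}=\binom e{s-1}+2\binom es+\binom e{s+1},
\]
and the last term is positive because $s+1\leq e$.
\end{proof}

\begin{corollary}\label{cor:moves}
Let $Q$ be a set partition of $\{1,\dots,d\}$ with at least $5e+4$ blocks, not all of them singletons. Then $A_d$ does not fix $T(\Gamma_Q)$ pointwise.
\end{corollary}

\begin{proof}
Take $\lambda$ as in Proposition~\ref{prop:occurs}. Choose $q$ and an irreducible $\Gamma$-submodule $W\subseteq\Omega^q(L)$ such that $\op{Ind}_\Gamma^{S_d}W$ contains $S^\lambda$. By \eqref{eq:mackey} and Lemma~\ref{lem:kostka},
\[
\dim W^{\Gamma_Q}>2\binom es\geq2\binom eq.
\]
Now apply Proposition~\ref{prop:small}.
\end{proof}

\section{Main results and consequences}\label{sec:main}

\subsection{Quotients of general type}

The following statement contains Theorem~\ref{thm:main1}.

\begin{theorem}\label{thm:geometric}
Let $X\to B$ be a cover of degree $d$ over $k$, with Galois closure $Y$ and monodromy group $\Gamma\supseteq A_d$. Assume that $B$ is rationally connected and that the cover has essential dimension at most $D$. If $H\subseteq\Gamma$ has at least $6D+4$ orbits on $\{1,\dots,d\}$, then $Y/H$ rationally dominates a positive-dimensional variety of general type.
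\end{theorem}

\begin{proof}
Choose a $\Gamma$-stable subfield $L\subseteq k(Y)$ with faithful action and minimal transcendence degree $e\leq D$. Since $d\geq 4$, the group $\Gamma$ is nontrivial. Hence $e\geq1$ and $d\geq 6e+4\geq 10$. As $L^\Gamma\subseteq k(B)$, the assumptions \eqref{eq:standing} hold. Every nontrivial normal subgroup of $\Gamma$ contains $A_d$, so the minimality of $e$ gives:
\begin{itemize}
\item[$(*)$] $A_d$ fixes pointwise every $\Gamma$-stable subfield of $L$ of transcendence degree less than $e$.
\end{itemize}

Group the orbits of $H$ into a set partition $P$ with exactly $6D+4$ blocks. Then $L^{\Gamma_P}\subseteq k(Y)^H$. By Proposition~\ref{prop:generaltype}, it suffices to show that $t(\Gamma_P)=e$.

Suppose that $t(\Gamma_P)\leq e-1$. Merging two blocks of a partition cannot increase $t$. First merge two arbitrary blocks of $P$. After that, as long as there are two blocks whose merger strictly decreases $t$, merge them. This stops after at most $e$ mergers in total. The resulting partition $Q$ has a non-singleton block, and its number of blocks is at least
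\[
6D+4-e\geq 5e+4.
\]
Moreover, $T(\Gamma_Q)=T(\Gamma_{Q'})$ for every partition $Q'$ obtained by merging two blocks of $Q$. Hence $T(\Gamma_Q)$ is stable under all the groups $\Gamma_{Q'}$.

These groups generate $\Gamma$. If $\Gamma=S_d$, every transposition lies in one of them. If $\Gamma=A_d$, choose distinct $x,y$ in one block of $Q$. Every $3$-cycle $(x\ y\ z)$ lies in some $\Gamma_{Q'}$, and these $3$-cycles generate $A_d$.

So $T(\Gamma_Q)$ is $\Gamma$-stable of transcendence degree less than $e$. By $(*)$ it is fixed pointwise by $A_d$, which contradicts Corollary~\ref{cor:moves}.
\end{proof}

There is an unconditional consequence for parametrized families of instances.

\begin{corollary}
Let $X\to B$ be as in Theorem~\ref{thm:geometric}. Let $B_1\dashrightarrow B$ be dominant, where $B_1$ dominates no positive-dimensional variety of general type. For instance, $B_1$ may be rationally connected or an abelian variety, of any dimension. Then $k(X)\otimes_{k(B)}k(B_1)$ is a product of at most $6D+3$ fields.
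\end{corollary}

\begin{proof}
Let $H\subseteq\Gamma$ be the image of the absolute Galois group of $k(B_1)$. The factors correspond to the orbits of $H$, and $B_1$ dominates $Y/H$.
\end{proof}

\subsection{Closed points over number fields}

The next statement contains Theorem~\ref{thm:main2}.

\begin{theorem}\label{thm:arithmetic}
Assume \emph{(BL)}. Let $X\to B$ be defined over a number field $F$, and suppose that over $\overline F$ it is a cover as in Theorem~\ref{thm:geometric}. Then the points $b\in B(F)$ for which $X_b$ has more than $6D+3$ closed points are not Zariski dense.
\end{theorem}

\begin{proof}
Put $m=6D+4$. After shrinking $B$, we may assume that $B$ is smooth and $X\to B$ is finite \'etale. We may also assume $d\geq m$. Let $B_m\to B$ be the finite \'etale scheme whose geometric points over $b$ are the surjections from the geometric fiber $X_b$ to $\{1,\dots,m\}$. If $b\in B(F)$ and $X_b$ has at least $m$ closed points, then one of these surjections is Galois invariant. So $b$ lifts to $B_m(F)$.

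Each geometric component of $B_m$ is birational to $Y/\Gamma_P$ for a set partition $P$ with $m$ blocks. By Theorem~\ref{thm:geometric}, it rationally dominates a positive-dimensional variety of general type. The finitely many components, maps and targets are defined over a finite extension $F'/F$. By (BL), $B_m(F')$ is dense in no component. Its image under the finite map to $B$ is therefore not dense.
\end{proof}

The theorem also gives information on problems with imprimitive monodromy.

\begin{corollary}\label{cor:tower}
Assume \emph{(BL)}. Let $X\to B$ be a cover over a number field $F$, with $X$ geometrically unirational. Suppose that over $\overline F$ it factors as
\[
X\dashrightarrow X_2\dashrightarrow X_1\dashrightarrow B,
\]
where all maps are dominant, and the middle one has degree $m\geq 6\dim B+4$ and monodromy containing $A_m$. Then the points of $B(F)$ whose fiber is \'etale and consists of $F$-points are not Zariski dense.
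\end{corollary}

\begin{proof}
After extending $F$ and shrinking $B$, all maps are finite \'etale and defined over $F$. A point of the stated kind lifts to a point of $X_1(F)$ with $m$ rational preimages in $X_2$. Since $X_1$ is geometrically unirational, Theorem~\ref{thm:arithmetic} applies to $X_2\to X_1$.
\end{proof}

\section{Sample enumerative applications}\label{sec:applications}

We now prove Corollary~\ref{cor:main3} and discuss the limits of the result.

\subsection{Schubert problems}

For a Schubert problem with $d>0$ solutions on a split flag variety, let $B$ be the product of the flag varieties parametrizing the conditions. Let $X$ be the variety of pairs consisting of an instance and a solution. It is a Zariski locally trivial bundle over the flag variety, whose fiber is a product of Schubert varieties. So $X$ and $B$ are rational. Theorem~\ref{thm:arithmetic} and Corollary~\ref{cor:tower} thus apply whenever their monodromy hypotheses hold.

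On $\op{Gr}(p,n)$ there are at most $N=p(n-p)$ nontrivial conditions, so $\dim B\leq Nn(n-1)/2$. Under (BL), every such problem with monodromy containing $A_d$ has at most $3Nn(n-1)+3$ closed points outside a proper closed set of instances. For $p=2$ the monodromy always contains $A_d$, by a theorem of Brooks, Mart\'in del Campo and Sottile \cite{bms}. This gives the bound for $\op{Gr}(2,n)$ in Corollary~\ref{cor:main3}.

For Schubert's problem we have $B=\op{Gr}(n-p,n)^N$, of dimension $N^2$. The bound $6N^2+3$ then follows from a standard use of the uniform position theorem, which we include for completeness.

\begin{lemma}
Schubert's problem on $\op{Gr}(p,n)$ has full symmetric monodromy.
\end{lemma}

\begin{proof}
We may assume $2\leq p\leq n-2$, so that $d\geq2$. The conditions are hyperplane sections in the Pl\"ucker embedding. By Kleiman's theorem and the Lefschetz theorem, $N-1$ general conditions cut out a smooth connected curve $C$ of degree $d$.

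Let $K_0\subseteq k^n$ be a general subspace of dimension $n-p-1$. It meets every $U\in C$ trivially, since meeting $K_0$ is a condition of codimension $2$. So $U\mapsto(U+K_0)/K_0$ defines a morphism $\phi$ from $C$ to the space $\mathbb P^p$ of hyperplanes in $k^n/K_0$. The conditions given by subspaces $K\supset K_0$ of dimension $n-p$ cut out on $C$ the pullbacks of the hyperplanes of $\mathbb P^p$.

For distinct $U,U'\in C$, put $r=\dim(U+U')-p\geq1$. If $\phi(U)=\phi(U')$, then $K_0$ lies in a hyperplane containing $U+U'$. This condition on $K_0$ has codimension at least $(n-p-1)-(n-p-r-1)=r$. If $r=1$, the line joining $U$ and $U'$ lies in the Grassmannian and in all $N-1$ hyperplanes. It then equals $C$, contrary to $d\geq2$. So $r\geq2$ for all pairs, and for general $K_0$ only finitely many pairs are identified.

Thus $\phi$ is birational onto its image. By the uniform position theorem \cite[Chapter III, \S1]{acgh}, moving $K$ already yields all of $S_d$.
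\end{proof}

\begin{example}
Let $n\geq3$ be odd, and consider the lines in $\mathbb P^n$ meeting $2n-2$ subspaces of codimension $2$. The arithmetic count \eqref{eq:count} equals
\[
\frac{(2n-2)!}{2\,n!\,(n-1)!}\cdot\mathbb H,
\]
cf.\ \cite{wendt,sw}. The rank of this form grows exponentially with $n$. Under (BL), for instances over a number field outside a proper closed subset, it is the sum of at most $24(n-1)^2+3$ local terms.
\end{example}

\subsection{Conics and lines on quintics}

Suppose a connected group $G$ acts on a cover $X\to B$, generically freely on $B$. It then acts on $Y$, commuting with $\Gamma$. The action of $\Gamma$ on $k(Y)^G$ is faithful. Indeed, if $\gamma$ acts trivially, then by Rosenlicht's theorem a general $y\in Y$ satisfies $\gamma y=gy$ for some $g\in G$. This $g$ fixes the image of $y$ in $B$, so $g=1$ and hence $\gamma=1$. The essential dimension is therefore at most $\dim B-\dim G$.

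Both remaining problems have full symmetric monodromy, by Harris \cite{harris}. The group $\op{PGL}_3$ acts generically freely on five-tuples of conics, which gives $D=25-8=17$ and the bound $105$. The group $\op{PGL}_5$ acts generically freely on quintic threefolds, which gives $D=125-24=101$ and the bound $609$. This completes the proof of Corollary~\ref{cor:main3}.

\subsection{Sharpness}

\begin{example}\label{ex:linear}
Consider the planes in $F^{2d}$ meeting four $d$-dimensional subspaces nontrivially, with $d\geq5$. This is a case of the problem of balanced subspaces discussed in \cite{wendt}. A general instance consists of the two summands of $F^d\oplus F^d$, the diagonal, and the graph of a matrix $A$. The solutions correspond to the eigenlines of $A$.

The monodromy is $S_d$, and the instances with $d$ rational solutions are dense. The group $S_d$ acts faithfully on the field of cross-ratios of the eigenvalues, so the essential dimension is at most $D=d-3$. Hence the bound $6D+3$ in Theorem~\ref{thm:arithmetic} cannot be lowered below $D+3$. Likewise, the generic monic polynomial of degree $D$ shows that the bound in Theorem~\ref{thm:main2} cannot be lowered below $D$.
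\end{example}

\begin{example}\label{ex:exceptional}
Let $V_1,V_2$ be $\mathbb Q$-vector spaces of dimension $a+1$. Consider the planes in $V_1\oplus V_2$ meeting $V_1$, $V_2$ and $2a$ subspaces $K_j$ of codimension $2$. The first two conditions cut out $\mathbb P(V_1)\times\mathbb P(V_2)$, and the problem has $\binom{2a}{a}$ solutions.

Take $K_j=\ker\alpha_j\oplus\ker\beta_j$ for general rational linear forms $\alpha_j$ on $V_1$ and $\beta_j$ on $V_2$. The equations become $\alpha_j(x)\beta_j(y)=0$, and they have $\binom{2a}{a}$ distinct rational solutions. For large $a$ this exceeds the bound of Corollary~\ref{cor:main3}. So the exceptional closed subset can contain transverse instances.
\end{example}

\end{document}
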